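\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite,hyperref}
\usepackage{algorithmic,algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\prob}[3]{\par\medskip\noindent{\bf #1}\\[2pt]
\begin{tabular}{@{}p{58pt}p{0.78\textwidth}@{}}
INSTANCE: & #2\\[2pt]
QUERY: & #3
\end{tabular}\par\medskip\noindent}

\begin{document}
\begin{center}
{\Large\bf On Isoperimetric Problems on Trees:\\[3pt]
A Short Proof of the Complexity Classification}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Daneshgar and Javadi determined the complexity of four isoperimetric problems on
weighted trees. The max isoperimetric problem {\rm IPP}$^M$ can be decided in
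linear time, the max normalized cut problem {\rm NCP}$^M$ is strongly
$NP$-complete, and the mean versions {\rm IPP}$^m$ and {\rm NCP}$^m$ are
$NP$-complete. We give a simpler proof of each part of this theorem. For
{\rm NCP}$^M$, we construct a tree whose feasible partitions are exactly the
solutions of a bin packing instance. For {\rm IPP}$^M$, one identity certifies
both the positive and the negative answers of the greedy algorithm. For the mean
versions, we use a single star with explicit weights, which shows in addition
that both problems are $NP$-complete already for stars.
\begin{itemize}
\item[]{\footnotesize{\bf Key words:} higher Cheeger constants, normalized cut,
weighted trees, stars, $NP$-completeness, linear time algorithms.}
\item[]{\footnotesize{\bf Subject classification:} 05C05, 05C85, 68Q17.}
\end{itemize}
\end{abstract}

\section{Introduction}

The Cheeger constant of a graph measures how cheaply the graph can be cut in
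two, when the cost of a cut is compared with the size of the smaller side (e.g.
see \cite{MOH89}). Applications to clustering and image segmentation \cite{SM00}
call for more than two pieces, and then two choices have to be made. The pieces
may or may not be required to cover the graph, and their costs may be combined
by a maximum or by a mean \cite{DHJ10}. These choices affect the complexity of
the problem even on trees. The aim of this article is to prove this in a short
and direct way.

Let us first fix the notation. In a {\it weighted graph} $G=(V,E,\omega,c)$,
each vertex $v$ and each edge $e$ carry positive rational weights $\omega(v)$
and $c(e)$. The graph is {\it unweighted} if all these weights are $1$. For
$A\subseteq V$, let $\omega(A)$ be the total weight of the vertices of $A$, and
let $c(A)$ be the total weight of the edges with exactly one end in $A$. If
$A\neq\emptyset$, put $\varphi(A):=c(A)/\omega(A)$. A {\it $k$-subpartition} is
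a family of $k$ pairwise disjoint nonempty subsets of $V$, and it is a
{\it $k$-partition} if it covers $V$. We write $[n]:=\{1,\ldots,n\}$ and, given
numbers $x_i$, we write $x(I):=\sum_{i\in I}x_i$.

\begin{defin}
For $1\leq k\leq |V|$, the max and mean {\it isoperimetric numbers} of $G$ are
\[
\iota^M_k(G):=\min\ \max_{1\leq i\leq k}\varphi(A_i),\qquad
\iota^m_k(G):=\min\ \frac1k\sum_{i=1}^k\varphi(A_i),
\]
where the minima range over the $k$-subpartitions $\{A_1,\ldots,A_k\}$.
Restricting them to $k$-partitions gives the {\it minimum normalized cuts}
$\tilde\iota^M_k(G)$ and $\tilde\iota^m_k(G)$.
\end{defin}

The problems IPP$^M$, IPP$^m$, NCP$^M$ and NCP$^m$ take $G$, $k$ and a positive
rational $N$ as input. They ask whether $\iota^M_k(G)$, $\iota^m_k(G)$,
$\tilde\iota^M_k(G)$ or $\tilde\iota^m_k(G)$, respectively, is at most $N$. All
four belong to $NP$, the sets $A_i$ being a certificate. Our subject is the main
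result of Daneshgar and Javadi, which consists of Theorems~2, 3 and~4 in the
arXiv version of \cite{DJ12}.

\begin{alphthm}[\cite{DJ12}]\label{THMMAIN}
For weighted trees the following statements hold.\\
{\rm (i)} {\rm NCP}$^M$ is strongly $NP$-complete, i.e. $NP$-complete even when
all numbers are written in unary.\\
{\rm (ii)} {\rm IPP}$^M$ can be decided in polynomial time with $O(|V|)$
arithmetic operations.\\
{\rm (iii)} {\rm IPP}$^m$ and {\rm NCP}$^m$ are $NP$-complete.
\end{alphthm}

Later work has extended the algorithmic side of this result. The algorithm of
part (ii) is combined with binary search in \cite{DJS12} to compute $\iota^M_k$
exactly. Dynamic programs that find connected parts and control the number of
uncovered vertices are given in \cite{JA17} for the maximum and in \cite{ADF18}
for the mean. The latter solves IPP$^m$ on trees in pseudo-polynomial time, so
this problem is not strongly $NP$-complete unless $P=NP$. As far as we know, the
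original proofs of Theorem~\ref{THMMAIN} have remained the simplest ones, and we
compare our arguments with them.

Section~\ref{SECID} records an elementary identity, and
Section~\ref{SECPROOF} proves the three parts in order. We assume nothing
except the hardness of BIN PACKING and EQUIPARTITION \cite{GJ79}.

For part (i), the proof in \cite{DJ12} passes through an auxiliary problem on
averages of subsets, and then encodes that problem up to an error which a large
parameter makes negligible. Theorem~\ref{THMNCP} uses one exact reduction. We
keep from \cite{DJ12} the shape of the tree, in which the children of the root
carry bunches of leaves. The pigeonhole step that puts one special vertex in
each part also appears there, and in a reduction of Javadi and Nikabadi
\cite{JN19} from bin packing to vertex-weighted complete bipartite graphs.

For part (ii), the proof in \cite{DJ12} first reduces to connected parts, then
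enlarges the problem by vertex potentials, and finally justifies three rules for
deleting or contracting a leaf by modifying a hypothetical solution. The
algorithm of Theorem~\ref{THMIPP} is their greedy algorithm written as one
recurrence. What is new is the correctness proof, in which one summation of the
recurrence replaces all three steps. To certify a greedy packing by a covering
of the same size is a classical idea (e.g. see \cite{GAV72}), and a min-max
formula of this kind for $\iota^M_k$ on forests is due to Meng and Zhang
\cite{MZ25}. We do not use their formula; it follows from our proof.

For part (iii), the proof in \cite{DJ12} uses a subdivided star, two nested
large parameters, and a lemma which separates heavy vertices. We start from the
same problem, EQUIPARTITION, and likewise detect a balanced split by maximizing
a product of two numbers with a fixed sum. However, a different choice of edge
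weights produces this product on a plain star (Theorem~\ref{THMMEAN}). The
subdivision and the lemma are then unnecessary, and one explicit scale suffices.

In Section~\ref{SECUNIT}, which is not needed for Theorem~\ref{THMMAIN}, we check
that our reduction also yields the hardness of NCP$^M$ for unweighted trees. The
further results of \cite{DJ12}, on approximation and on fixed $k$, are not
treated here.

\section{A Basic Identity}\label{SECID}

Given the threshold $N$, we clear denominators in the usual way and define
\[
f(A):=c(A)-N\omega(A),\qquad f(v):=f(\{v\}).
\]
A nonempty set $A$ is called {\it good} if $f(A)\leq0$, that is, if
$\varphi(A)\leq N$. A subpartition is good if all its parts are good. Thus
IPP$^M$ asks for a good $k$-subpartition and NCP$^M$ asks for a good
$k$-partition.

\begin{lem}
If $E[A]$ is the set of edges with both ends in $A\subseteq V$, then
\begin{equation}\label{EQF}
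f(A)=\sum_{v\in A}f(v)-2\sum_{e\in E[A]}c(e).
\end{equation}
\end{lem}
\begin{proof}
The sum $\sum_{v\in A}c(\{v\})$ counts each edge leaving $A$ once and each edge
inside $A$ twice, while $\omega$ is additive.
\end{proof}

\section{Algorithm and Complexity Results}\label{SECPROOF}

We begin with NCP$^M$. By \eqref{EQF}, the function $f$ is additive on
independent sets. Hence a vertex with $f<0$ can serve as a bin for vertices
with $f>0$.

\begin{thm}\label{THMNCP}
{\rm NCP}$^M$ is strongly $NP$-complete for weighted trees, even if every edge
has weight $1$ and $N=1$.
\end{thm}
\begin{proof}
The following problem is strongly $NP$-complete \cite[Problem SR1]{GJ79}.
\prob{BIN PACKING}
{Positive integers $x_1,\ldots,x_n$, $B$ and $m$.}
{Can $[n]$ be split into $m$ possibly empty sets $I_1,\ldots,I_m$ with
$x(I_j)\leq B$ for all $j$?}
After tripling $B$ and the $x_i$, we may assume that $x_i\geq3$ for all $i$.
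Take a root $r$ with children $u_1,\ldots,u_n$ (the {\it items}) and
$b_1,\ldots,b_m$ (the {\it bins}), and attach $x_i$ leaves to each $u_i$. Put
$\omega(r):=n+m$ and $\omega(b_j):=B+1$, and give weight $1$ to all other
vertices and to all edges. For unary input, this tree $T$ and its unary weights
are constructed in polynomial time. With $N:=1$ we have
\[
f(u_i)=x_i,\qquad f(b_j)=-B,\qquad f(v)=0\ \mbox{ for every other vertex } v.
\]
Let $k:=|V|-n$ be the number of vertices that are not items.

The items are pairwise nonadjacent, so by \eqref{EQF} no good set consists of
items only. Hence each part of a good $k$-partition contains exactly one vertex
$a$ that is not an item, and has the form $A=\{a\}\cup\{u_i: i\in I\}$. We apply
\eqref{EQF} to an arbitrary set of this form.
\begin{itemize}
\item If $a$ is a bin, then $f(A)=x(I)-B$. So $A$ is good if and only if
$x(I)\leq B$.
\item Otherwise $f(a)=0$ and $f(A)\geq x(I)-2|I|\geq|I|$. So $A$ is good if and
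only if $I=\emptyset$.
\end{itemize}
Therefore the good $k$-partitions are exactly the packings of the items into the
bins, with all remaining vertices as singletons.
\end{proof}

Next we turn to subpartitions. One pass through the tree finds a set $Z$ that
meets every good set, together with $|Z|$ disjoint good sets.

\begin{thm}\label{THMIPP}
For a weighted tree $T$ on $n$ vertices, one can decide {\rm IPP}$^M$, and find
a good $k$-subpartition if there is one, in polynomial time with $O(n)$
arithmetic operations.
\end{thm}
\begin{proof}
Root $T$ at any vertex, let $p(u)$ denote the parent of a non-root vertex $u$,
and run the following algorithm.

\begin{algorithm}[H]
\caption{Decide IPP$^M$}
\begin{algorithmic}
\STATE $Z\leftarrow\emptyset$, $K\leftarrow\emptyset$
\FOR{each vertex $v$, children before parents}
\STATE $g(v)\leftarrow f(v)-\sum_{u\in K,\ p(u)=v}d(u)$
\STATE $d(v)\leftarrow 2c(vp(v))-g(v)$ \quad (at the root, $d(v)\leftarrow0$)
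\STATE {\bf if} $g(v)\leq0$ {\bf then} add $v$ to $Z$ {\bf else if} $d(v)>0$
{\bf then} add $v$ to $K$
\ENDFOR
\RETURN YES if $|Z|\geq k$, and NO otherwise
\end{algorithmic}
\end{algorithm}

Call $v\in A$ a {\it top} of $A$ if $v$ has no parent in $A$. In \eqref{EQF},
substitute
\[
f(v)=g(v)+\sum_{u\in K,\ p(u)=v}d(u)\qquad\mbox{and}\qquad
2c(up(u))=g(u)+d(u).
\]
The values of $g$ cancel except at the tops. So for every $A\subseteq V$,
\begin{equation}\label{EQTOP}
f(A)=\sum_{v\ {\rm top\ of}\ A}g(v)\ +
\sum_{u:\ p(u)\in A}\big({\bf 1}_K(u)-{\bf 1}_A(u)\big)\,d(u),
\end{equation}
where ${\bf 1}_K$ and ${\bf 1}_A$ are indicator functions.

{\it Every good set meets $Z$.} Let $A$ be nonempty and disjoint from $Z$. Then
the first sum in \eqref{EQTOP} is positive. Each term of the second is
nonnegative, since $d>0$ on $K$ and $d\leq0$ on $A\setminus K$. Hence $f(A)>0$.

{\it There are $|Z|$ disjoint good sets.} Keep only the edges $up(u)$ with
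$u\in K$, and for $z\in Z$ let $A_z$ be the component of $z$ in the resulting
forest. Since $z\notin K$, the vertex $z$ is the unique top of $A_z$. So these
components are distinct, and hence disjoint. A child of a vertex of $A_z$ lies in
$A_z$ exactly when it lies in $K$. Thus \eqref{EQTOP} gives $f(A_z)=g(z)\leq0$.

Consequently, a good $k$-subpartition exists if and only if $|Z|\geq k$, and
then any $k$ of the sets $A_z$ form one. Each vertex and each edge is handled a
bounded number of times. Unrolling the recurrence writes $g(v)$ as a sum of at
most $2n$ terms of the form $f(w)$ or $-2c(e)$, so all numbers have polynomial
length.
\end{proof}

Note that \eqref{EQF} remains true if $\sum_{v\in A}\gamma(v)$ is added to $f(A)$
for some $\gamma:V\to{\mathbb Q}$. Hence the same proof covers the version with
potentials considered in \cite{DJ12,DJS12}.

It remains to treat the mean. The useful observation is that a leaf of weight
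$w$, attached by an edge of weight $c=w/(1+w)$, has $\varphi=1-c$.

\begin{thm}\label{THMMEAN}
Both {\rm IPP}$^m$ and {\rm NCP}$^m$ are $NP$-complete already for weighted
stars.
\end{thm}
\begin{proof}
The following problem is $NP$-complete \cite[Problem SP12]{GJ79}.
\prob{EQUIPARTITION}
{Positive integers $x_1,\ldots,x_{2n}$ and $B$, where $x([2n])=2B$.}
{Does some $n$-element set $I\subset[2n]$ satisfy $x(I)=B$?}
Put $\varepsilon:=1/(2B^3)$ and $k:=n+1$. Let $T$ be the star with center $0$ and
leaves $1,\ldots,2n$, where
\[
\omega(0):=1,\qquad \omega(i):=\varepsilon x_i,\qquad
c_i:=c(0i):=\frac{\varepsilon x_i}{1+\varepsilon x_i}.
\]
Then $\varphi(\{i\})=1-c_i$ and $\sum_i c_i\leq2\varepsilon B\leq1$. By the
{\it cost} of a subpartition we mean the sum of $\varphi$ over its parts. For an
$n$-element set $I\subset[2n]$, put $J:=[2n]\setminus I$, and let $\pi_I$ be the
$k$-partition consisting of $V\setminus I$ and the singletons of $I$. Its cost is
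\[
n-c(I)+\frac{c(I)}{1+\varepsilon x(J)}=n-\Delta(I),\qquad\mbox{where}\quad
\Delta(I):=c(I)\,\frac{\varepsilon x(J)}{1+\varepsilon x(J)}.
\]

\noindent{\bf Step 1.} {\it Every $k$-subpartition costs at least as much as some
$\pi_I$.}\\
Number the parts $A_0,\ldots,A_n$ so that $A_1,\ldots,A_n$ avoid the center. On
a set of leaves, $\varphi$ is a weighted average of its values on the single
leaves. So, without raising the cost, we may shrink each of $A_1,\ldots,A_n$ to
one leaf. Let $I$ be the set of these $n$ leaves. Then
$A_0\subseteq V\setminus I$, and we need $\varphi(A_0)\geq\varphi(V\setminus I)$.
If $0\in A_0$, this holds because $c(A_0)\geq c(I)=c(V\setminus I)$. Otherwise
$A_0\subseteq J$, and for some $j\in J$ we have
$\varphi(A_0)\geq1-c_j\geq c(I)\geq\varphi(V\setminus I)$.

\medskip
\noindent{\bf Step 2.} {\it Let $\theta:=\big(\varepsilon B/(1+\varepsilon B)\big)^2$.
Then $\Delta(I)\geq\theta$ if and only if $x(I)=B$.}\\
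If $x(I)=x(J)=B$, then $c_i\geq\varepsilon x_i/(1+\varepsilon B)$ for all
$i\in I$, and so $\Delta(I)\geq\theta$. Otherwise $x(I)$ and $x(J)$ are distinct
integers with sum $2B$, and
\[
\Delta(I)\leq\varepsilon^2x(I)x(J)\leq\varepsilon^2(B^2-1)
=(\varepsilon B)^2(1-2\varepsilon B)<\theta,
\]
because $1-2t<(1+t)^{-2}$ for $t>0$.

\medskip
By Step~1, $\iota^m_k(T)=\tilde\iota^m_k(T)=(n-\max_I\Delta(I))/k$. By Step~2,
this is at most $N:=(n-\theta)/k$ exactly when the answer to EQUIPARTITION is
yes. The weights and $N$ are positive rationals computable in polynomial time.
(Multiplying all weights by a common denominator makes them integers of
polynomial length and leaves $\varphi$ unchanged.)
\end{proof}

Theorems~\ref{THMNCP}, \ref{THMIPP} and~\ref{THMMEAN} together prove
Theorem~\ref{THMMAIN}.

\section{The Case of Unweighted Trees}\label{SECUNIT}

The following consequence is also due to Daneshgar and Javadi \cite{DJ12}. We
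obtain it by applying their device of replacing vertex weights with pendant
vertices to the tree of Theorem~\ref{THMNCP}.

\begin{cor}
{\rm NCP}$^M$ is $NP$-complete for unweighted trees, even with $N=1/2$.
\end{cor}
\begin{proof}
Take $T$ and $k$ from the proof of Theorem~\ref{THMNCP}. Attach $2\omega(v)-1$
new leaves to every vertex $v$, and consider the resulting unweighted tree $T'$
with threshold $1/2$. A set $A\subseteq V(T)$ together with its new leaves has
size $2\omega(A)$ and boundary weight $c(A)$. It is therefore good in $T'$ exactly
when $A$ is good in $T$. So it suffices to turn any good $k$-partition of $T'$
into one in which every new leaf lies with its neighbor.

The new leaves are pairwise nonadjacent and have $f=1/2$, so every part contains
an old vertex. Move each separated new leaf to the part of its neighbor. By
\eqref{EQF}, such a move changes $f$ by $-1/2$ on the part that loses the leaf and
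by $1/2-2$ on the part that gains it. Hence all parts remain nonempty and good.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{THMIPP} gives, for trees, the formula of Meng and Zhang
\cite{MZ25},
\[
\iota^M_k(T)=\max_{|S|=k-1}\ \ \min_{\emptyset\neq A\subseteq V\setminus S}
\varphi(A).
\]
Indeed, any $k-1$ vertices miss a part of an optimal $k$-subpartition, so the
right side is at most the left. Conversely, if $N<\iota^M_k(T)$, then
$|Z|\leq k-1$, and the inner minimum exceeds $N$ for any $S\supseteq Z$.

The two reductions also show where the hardness comes from. For NCP$^M$ it comes
from the obligation to place the items, which a subpartition may simply omit. For
the mean versions it comes from the arithmetic of the weights alone, since the
tree is a star. The latter reduction needs numbers written in binary, and so it
does not address the question, raised in \cite{DJ12}, of the complexity of
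NCP$^m$ for unweighted trees.

\end{document}
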